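# Strong Solutions of Monotone Variational Inequalities at the Mirror Prox Rate: Universality, Inexact Oracle and Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a monotone variational inequality with $\nu$-Hölder operator, the universal Mirror Prox algorithm of Stonyakin, Gasnikov, Dvurechensky, Titov and Alkousa finds a weak $\varepsilon$-solution in $O(\varepsilon^{-2/(1+\nu)})$ oracle calls. We prove that, for every $\nu\in(0,1]$, the same complexity suffices for a strong $\varepsilon$-solution. Our method works in any norm and proximal setup, admits an inexact oracle, and uses neither the Hölder parameters nor the error levels. On possibly unbounded sets we obtain the same rate for the residual, which improves the best exponent known to us for every $\nu\in(0,1)$. We also prove lower bounds for deterministic methods and all $\nu$. They match our rate up to a factor depending only on $\nu$ on Euclidean balls, and up to additional logarithmic factors on the simplex.

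## 1 Introduction

A variational inequality (VI) with a continuous monotone operator has a weak (Minty) and a strong (Stampacchia) formulation. They have the same exact solutions, but not the same approximate ones. An approximate strong solution is also an approximate weak solution, and its accuracy can be checked with one value of the operator. The converse implication loses a power of the accuracy. We study the cost of strong solutions when the operator is Hölder-continuous with exponent $\nu$.

For weak solutions, Mirror Prox [14] has the rate $O(N^{-(1+\nu)/2})$ after $N$ oracle calls. Stonyakin et al. [20] obtained this rate without knowledge of the Hölder parameters and with an inexact oracle. Other universal methods were given in [2, 11]. Recently, Loginov et al. [13] obtained the rate $\widetilde O(N^{-(1+\nu)})$ on the $\ell_1$-ball when the Hölder condition is Euclidean. For general VIs, these rates concern the weak gap.

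For strong solutions, the Euclidean Lipschitz case is well understood. The rate $O(1/N)$ is attained by Halpern-type methods [5, 21, 3] (in [5], up to a logarithm) and by accumulative regularization [9]. For Hölder operators, Dang and Lan [4] proved the rate $O(N^{-\nu/2})$ for a projection residual. The best bound we know is due to Zhang [22], whose methods reduce the Euclidean residual at the rate $\widetilde O(N^{-\max\{\nu,\,3\nu-1\}/2})$. Both works choose stepsizes from the Hölder parameters.

We obtain the rate $O(N^{-(1+\nu)/2})$ for the strong gap and for the residual, in any norm and without these parameters. For $\nu=1/2$, this lowers the complexity from $\widetilde O(\varepsilon^{-4})$ to $O(\varepsilon^{-4/3})$. The method finds a weak solution, shrinks the feasible set by the factor $1/2$ toward it, and repeats. A sequence of ever cheaper subproblems is also the principle of recursive regularization [1, 9, 18], and homothetic copies of the feasible set appear in contracting-point methods for minimization [6]. Our reduction does not regularize the operator and is affine invariant, which is why it applies in every geometry.

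We then show that the exponent cannot be improved. In the Euclidean case this is known for $\nu=0$ and $\nu=1$ [15, 17], and we prove it for all $\nu$. On the simplex, bilinear examples cannot show that Mirror Prox is optimal, because matrix games have deterministic complexity $\widetilde\Theta(\varepsilon^{-2/3})$ [10, 12]. We construct nonlinear Lipschitz monotone operators on the simplex that require $\varepsilon^{-1}$ calls up to logarithms. The same construction gives a matching lower bound for the Hölder rate of [13], where the matching bound was proved for $\nu=1$ only.

## 2 Preliminaries

Let $E$ be a finite-dimensional space with norm $\|\cdot\|$, and let $E^*$ be its dual, with norm $\|\cdot\|_*$. Let $Q\subseteq E$ be nonempty, closed and convex. Except in Section 5, $Q$ is compact, and $\Delta$ denotes its diameter. For a continuous monotone operator $g:Q\to E^*$, we seek $x_*\in Q$ such that
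$$\langle g(x_*),x_*-x\rangle\le 0\qquad\forall x\in Q. \tag{1}$$
The Hölder condition with exponent $\nu\in[0,1]$ is
$$\|g(x)-g(y)\|_*\le L_\nu\|x-y\|^\nu\qquad\forall x,y\in Q. \tag{2}$$

For a compact convex set $S\subseteq Q$ and $x\in S$, the *weak gap* and the *strong gap* are
$$\mathrm{Gap}_S(x)=\max_{u\in S}\langle g(u),x-u\rangle,\qquad \mathrm{SGap}_S(x)=\max_{u\in S}\langle g(x),x-u\rangle .$$
The *residual* is $\mathrm{Res}(x)=\min\{\|g(x)+\zeta\|_*:\zeta\in N_Q(x)\}$, where $N_Q(x)$ is the normal cone. We have
$$\mathrm{Gap}_Q(x)\le \mathrm{SGap}_Q(x)\le \Delta\,\mathrm{Res}(x). \tag{3}$$
The first inequality can be far from tight. For $g(x)=\operatorname{sign}(x)|x|^\nu$ on $[-1,1]$, the weak gap is at most $|x|^{1+\nu}$, while the strong gap is at least $|x|^\nu$. Thus a weak gap of order $N^{-(1+\nu)/2}$ is compatible with a strong gap of order $N^{-\nu/2}$.

A *prox-function of size* $D>0$ on $S$ is a continuous function $d:S\to[0,D]$ that is $1$-strongly convex with respect to $\|\cdot\|$. Strong convexity at midpoints gives
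$$\|x-y\|^2\le 8D\qquad\forall x,y\in S. \tag{4}$$
Given such a function on $Q$, the universal method of [20, Theorem 1 and Corollary 2] reaches $\mathrm{Gap}_Q\le\varepsilon$ in
$$O\Big(\inf_{\nu\in[0,1]}(L_\nu/\varepsilon)^{2/(1+\nu)}D\Big) \tag{5}$$
iterations. We will replace the weak gap in this statement by the strong one.

Prox-mappings may be computed with an error $\delta_p\ge0$. For $s\in E^*$ and $M\ge0$, we denote by $P_M(s)$ any point $x\in S$ such that
$$\langle s,u\rangle+Md(u)\ge\langle s,x\rangle+Md(x)+\frac M2\|u-x\|^2-\delta_p\qquad\forall u\in S. \tag{6}$$
An exact minimizer of $\langle s,\cdot\rangle+Md$ satisfies (6) with $\delta_p=0$. By strong convexity, the inexact prox-mapping of [20] also has this form. The case $M=0$ is linear minimization. It can be replaced by a prox-mapping with a small $M>0$, at the price of an additional error $MD$.

## 3 Inexact Oracle and Weak Solutions

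The oracle returns values of an operator $\tilde g:Q\to E^*$. We measure its quality by the two inequalities of [20, Definition 1], but let the constants depend on a subset of $Q$.

**Definition 1.** A pair $(\Lambda,\delta)$ of nonnegative numbers is *admissible on* $S\subseteq Q$ if, for all $x,y,z\in S$,
$$\langle\tilde g(y)-\tilde g(x),y-z\rangle\le\frac\Lambda2\big(\|y-x\|^2+\|y-z\|^2\big)+\delta, \tag{7}$$
$$\langle\tilde g(y)-g(y),y-z\rangle\ge-\delta. \tag{8}$$

**Example 1** (cf. [20, Example 1]). Suppose that (2) holds and $\|\tilde g(x)-g(x)\|_*\le\bar\delta$ on $Q$. Then, for every $\rho>0$, the pair
$$\Lambda=L_\nu\rho^{\nu-1},\qquad \delta=\tfrac12L_\nu\rho^{1+\nu}+2\bar\delta\operatorname{diam}S$$
is admissible on $S$. Inequality (8) is immediate. For (7), use $a^\nu b\le\frac12(a^{2\nu}+b^2)\le\frac12(1+a^2+b^2)$ with $a=\|y-x\|/\rho$ and $b=\|y-z\|/\rho$. The choice $\rho^2=D/T$ gives
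$$\frac{9\Lambda D}{T}+3\delta\le 11L_\nu\Big(\frac DT\Big)^{\frac{1+\nu}2}+6\bar\delta\operatorname{diam}S. \tag{9}$$

To find weak solutions we use dual extrapolation [16], with a stepsize rule in the spirit of [19, 11]. Its rate is not new. We include the proof because we need a version that tolerates both kinds of error without knowing them.

**Algorithm 1** (inner method).

*Input:* a set $S$ with a prox-function of size $D$, and an integer $T\ge1$.

1. Set $s_0=0$ and $M_0=0$.
2. For $t=0,\dots,T-1$, compute
$$z_t=P_{M_t}(s_t),\quad w_t=P_{M_t}(s_t+\tilde g(z_t)),\quad s_{t+1}=s_t+\tilde g(w_t),\quad v_t=P_{M_t}(s_{t+1}),$$
$$r_t=\tfrac12\big(\|w_t-z_t\|^2+\|w_t-v_t\|^2\big),\qquad e_t=\langle\tilde g(w_t)-\tilde g(z_t),w_t-v_t\rangle-M_tr_t,$$
$$M_{t+1}=M_t+\frac{\max\{e_t,0\}}{8D}.$$

*Output:* $w_0$ and $\bar w=\frac1T\sum_{t=0}^{T-1}w_t$.

**Lemma 1.** *Algorithm 1 makes $2T$ oracle calls. For every pair $(\Lambda,\delta)$ admissible on $S$,*
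$$\mathrm{Gap}_S(\bar w)\le\frac{9\Lambda D}T+3\delta+3\delta_p,\qquad \mathrm{SGap}_S(w_0)\le 9\Lambda D+3\delta+3\delta_p .$$

*Proof.* Put $\phi_t=\min_{x\in S}\{\langle s_t,x\rangle+M_td(x)\}$, so that $\phi_0=0$. Write $h_t=\tilde g(w_t)-\tilde g(z_t)$. We use $M_{t+1}\ge M_t$ and $d\ge0$, and then apply (6) to $v_t$, $w_t$ and $z_t$ in turn:
$$\begin{aligned}
\phi_{t+1}&\ge\langle s_t+\tilde g(z_t),v_t\rangle+M_td(v_t)+\langle h_t,v_t\rangle-\delta_p\\
&\ge\langle s_t+\tilde g(z_t),w_t\rangle+M_td(w_t)+\tfrac{M_t}2\|v_t-w_t\|^2+\langle h_t,v_t\rangle-2\delta_p\\
&\ge\phi_t+\langle\tilde g(z_t),w_t\rangle+M_tr_t+\langle h_t,v_t\rangle-3\delta_p\\
&=\phi_t+\langle\tilde g(w_t),w_t\rangle-e_t-3\delta_p .
\end{aligned}$$
For $u\in S$ we have $\phi_T\le\langle s_T,u\rangle+M_TD$. Also, $\sum_te_t\le8DM_T$. Summation therefore gives
$$\sum_{t=0}^{T-1}\langle\tilde g(w_t),w_t-u\rangle\le 9DM_T+3T\delta_p .$$

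By (4), $r_t\le8D$, so (7) yields $e_t\le8D\max\{\Lambda-M_t,0\}+\delta$. Hence $M_{t+1}\le\max\{M_t,\Lambda\}+\delta/(8D)$, and by induction $M_T\le\Lambda+T\delta/(8D)$. Monotonicity and (8) give $\langle g(u),w_t-u\rangle\le\langle\tilde g(w_t),w_t-u\rangle+\delta$. Averaging over $t$ proves the first bound, since $9/8+1\le3$.

Because $M_0=0$ and $s_0=0$, (6) gives $\langle\tilde g(z_0),w_0-u\rangle\le\delta_p$. Then (8), (7) and (4) imply
$$\langle g(w_0),w_0-u\rangle\le\delta+\langle h_0,w_0-u\rangle+\delta_p\le8\Lambda D+2\delta+\delta_p.\qquad\square$$

## 4 The Halving Method

The passage from weak to strong solutions rests on the following identity.

**Lemma 2.** *Let $S_0\subset E$ be compact and convex. For $k=0,\dots,K-1$, let $y_k\in S_k$ and $S_{k+1}=\frac12(y_k+S_k)$. Then $S_K\subseteq\dots\subseteq S_0$, and for every $u\in S_0$ there is $u_K\in S_K$ such that*
$$x-u=\sum_{k=0}^{K-1}2^k(y_k-x)+2^K(x-u_K)\qquad\forall x\in E. \tag{10}$$
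*If $S_0\subseteq Q$, then, for every $x\in S_K$,*
$$\mathrm{SGap}_{S_0}(x)\le\sum_{k=0}^{K-1}2^k\,\mathrm{Gap}_{S_k}(y_k)+2^K\,\mathrm{SGap}_{S_K}(x). \tag{11}$$

*Proof.* The inclusions follow from convexity. Put $u_0=u$ and $u_{k+1}=\frac12(y_k+u_k)\in S_{k+1}$. Then
$$x-u_k=(y_k-x)+2(x-u_{k+1}),$$
and (10) follows by induction. A point $x\in S_K$ belongs to every $S_k$, so $\langle g(x),y_k-x\rangle\le\mathrm{Gap}_{S_k}(y_k)$. Pairing (10) with $g(x)$ and maximizing over $u$ gives (11). $\square$

For a fixed number of iterations, halving the set multiplies the bound on the weak gap by $2^{-(1+\nu)}$. The weight in (11) only doubles. The later stages can therefore be short.

We apply the lemma to sets $Q_k=c_k+2^{-k}Q$. If $d$ is a prox-function of size $D$ on $Q$, then $d_k(x)=4^{-k}d(2^k(x-c_k))$ is a prox-function of size $4^{-k}D$ on $Q_k$. A change of variables shows that the point
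$$c_k+2^{-k}P_{2^{-k}M}(s) \tag{12}$$
satisfies (6) for $(Q_k,d_k)$ with error $2^{-k}\delta_p$. Here and in Algorithm 2, $P$ is the prox-mapping of $(Q,d)$. Thus the method needs only the original prox-mapping.

**Algorithm 2** (halving method).

*Input:* a prox-function of size $D$ on $Q$, and an integer $m\ge1$.

1. Set $c_0=0$.
2. For $k=0,\dots,m-1$:
   - Run Algorithm 1 on $Q_k=c_k+2^{-k}Q$ with the prox-mapping (12), size $4^{-k}D$, and $T_k=\lceil m^2/(k+1)^2\rceil$ iterations.
   - Set $x_k=w_0$, $y_k=\bar w$ and $c_{k+1}=\frac12(c_k+y_k)$.
   - Set $\gamma_k=\langle\tilde g(x_k),x_k-P_0(\tilde g(x_k))\rangle$.

*Output:* a point $\widehat x=x_k$ with the smallest $\gamma_k$.

**Theorem 1.** *Algorithm 2 makes at most $4m^2$ oracle calls, all in $Q$. Let $0\le K\le m-1$, and let $(\Lambda_k,\delta_k)$ be admissible on $Q_k$ for $k=0,\dots,K$. Then*
$$\mathrm{SGap}_Q(x_K)\le\sum_{k=0}^{K-1}\frac{9\Lambda_kD}{2^kT_k}+\frac{9\Lambda_KD}{2^K}+3\sum_{k=0}^K\big(2^k\delta_k+\delta_p\big).$$

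*Proof.* The value $\tilde g(x_k)$ is already computed by Algorithm 1. Since $T_0=m^2$, the number of calls is
$$2\sum_kT_k\le2\big(\tfrac{\pi^2}6m^2+m-1\big)\le4m^2.$$
We have $Q_{k+1}=\frac12(y_k+Q_k)$ and $x_K\in Q_K$, so (11) applies. It remains to bound each of its terms by Lemma 1, with size $4^{-k}D$ and prox error $2^{-k}\delta_p$. $\square$

The next statement is our main upper bound. We write $\log_2^+a=\max\{\log_2a,0\}$.

**Corollary 1** (Universal method for strong solutions). *Suppose that (2) holds for some $\nu\in(0,1]$ and that $\|\tilde g-g\|_*\le\bar\delta$ on $Q$. Put $\eta=6\bar\delta\Delta+3\delta_p$. Then*
$$\mathrm{SGap}_Q(\widehat x)\le\frac{176}{\nu^2}L_\nu\Big(\frac D{m^2}\Big)^{\frac{1+\nu}2}+\eta\Big(4+\frac1\nu\log_2^+\frac{11L_\nu D^{(1+\nu)/2}}\eta\Big), \tag{13}$$
*where the last term is zero if $\eta=0$.*

*Proof.* Let $H=11L_\nu D^{(1+\nu)/2}$. In Theorem 1, take the pairs from Example 1 with $\rho^2=4^{-k}D/T_k$ for $k<K$, and with $\rho^2=4^{-K}D$ for $k=K$. Since $\operatorname{diam}Q_k=2^{-k}\Delta$, (9) gives
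$$\mathrm{SGap}_Q(x_K)\le H\sum_{k=0}^{K-1}2^{-k\nu}T_k^{-\frac{1+\nu}2}+H2^{-K\nu}+(K+1)\eta. \tag{14}$$

Put $\theta=2^{-\nu}$, so that $1-\theta\ge\nu/2$. The numbers $(1-\theta)^2(k+1)\theta^k$, $k\ge0$, form a probability distribution under which $k+1$ has mean $(1+\theta)/(1-\theta)$. By Jensen's inequality,
$$\sum_{k\ge0}\theta^k(k+1)^{1+\nu}\le\frac1{(1-\theta)^2}\Big(\frac{1+\theta}{1-\theta}\Big)^\nu\le\frac4{\nu^2}\Big(\frac4\nu\Big)^\nu\le\frac{16}{\nu^2}.$$
The last step holds because $(4/\nu)^\nu$ increases on $(0,1]$. Consequently,
$$\sum_{k=0}^{m-1}2^{-k\nu}T_k^{-\frac{1+\nu}2}\le\frac{16}{\nu^2m^{1+\nu}}. \tag{15}$$

Choose $K=\min\{m-1,\lceil\nu^{-1}\log_2^+(H/\eta)\rceil\}$, with $K=m-1$ if $\eta=0$. If $K=m-1$, then $T_K=1$, so (15) also covers the term $H2^{-K\nu}$ in (14). Otherwise this term is at most $\eta$. In both cases,
$$\mathrm{SGap}_Q(x_K)\le\frac{16H}{\nu^2m^{1+\nu}}+(K+2)\eta.$$

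Finally, for every $k$,
$$\mathrm{SGap}_Q(x_k)-\bar\delta\Delta-\delta_p\le\gamma_k\le\mathrm{SGap}_Q(x_k)+\bar\delta\Delta .$$
Hence $\mathrm{SGap}_Q(\widehat x)\le\mathrm{SGap}_Q(x_K)+\eta/3$, and (13) follows. $\square$

With exact data, $\gamma_k$ equals the strong gap of $x_k$. We may then run the method for $m=1,2,4,\dots$ until some $\gamma_k\le\varepsilon$. This gives a certified strong $\varepsilon$-solution in
$$O\Big(1+\inf_{\nu\in(0,1]}\Big(\frac{L_\nu}{\nu^2\varepsilon}\Big)^{\frac2{1+\nu}}D\Big) \tag{16}$$
oracle calls, with an absolute constant. For every fixed $\nu>0$, this has the order of (5). If $g$ is the operator of a convex-concave saddle point problem, the strong gap also bounds the duality gap.

The weak guarantee is retained as well. By Lemma 1 and (9), the first stage already gives $\mathrm{Gap}_Q(y_0)\le11L_\nu(D/m^2)^{(1+\nu)/2}+\eta$ for all $\nu\in[0,1]$.

*Remark 1.* For deterministic methods, some growth of the constant in (13) as $\nu\to0$ is unavoidable. Let $Q=[-1,1]$, and let an adversary start with the interval $[-\frac12,\frac12]$. At each of the $N$ queries, and at the output, it keeps a half of the current interval whose interior misses the point. It assigns the value $-1$ if the point lies to the left of that interior, and $+1$ otherwise.

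These values agree with the monotone function that equals $-1$ to the left of the final interval, equals $+1$ to its right, and is affine on it. This function has $L_\nu\le2^{1+(N+1)\nu}$, which is at most $4$ when $(N+1)\nu\le1$. The strong gap of the output is at least $1/2$. In particular, no rate is possible for $\nu=0$.

Lemma 2 can be combined with any inner method, including methods that use no prox-function.

**Corollary 2.** *Let $\nu\in(0,1]$, $\kappa>0$, $A>0$, and let $T\ge1$ be an integer. Suppose that, for every integer $1\le t\le T$, some method reaches $\mathrm{Gap}_Q\le AL_\nu t^{-\kappa}$ for all monotone operators satisfying (2), using at most $2t$ exact oracle calls in $Q$. Then $O(T)$ calls, with a constant depending only on $\nu$ and $\kappa$, suffice to find $x\in Q$ with*
$$\mathrm{SGap}_Q(x)\le\Big(\frac A{1-2^{-\nu/2}}+\Delta^{1+\nu}\Big)L_\nu T^{-\kappa}.$$

*Proof.* Let $K=\lceil(\kappa/\nu)\log_2T\rceil$, and update $c_k$ and $Q_k$ as in Algorithm 2. At stage $k<K$, apply the given method with $t=\lceil T2^{-k\nu/(2\kappa)}\rceil$ to the operator $y\mapsto g(c_k+2^{-k}y)$ on $Q$. This operator is monotone and has Hölder constant $2^{-k\nu}L_\nu$. If the method returns $y$, put $y_k=c_k+2^{-k}y$. The weak gap of $y$ for the rescaled operator equals $2^k\mathrm{Gap}_{Q_k}(y_k)$, so
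$$2^k\mathrm{Gap}_{Q_k}(y_k)\le AL_\nu T^{-\kappa}2^{-k\nu/2}.$$
Now take any $z\in Q_K$, and let $x$ minimize $\langle g(z),\cdot\rangle$ over $Q_K$. By (2),
$$2^K\mathrm{SGap}_{Q_K}(x)\le 2^{-K\nu}L_\nu\Delta^{1+\nu}\le L_\nu\Delta^{1+\nu}T^{-\kappa}.$$
The bound follows from (11). The number of calls is at most $1+2K+2T/(1-2^{-\nu/(2\kappa)})$. $\square$

For example, consider the $\ell_1$-ball of radius $R$, with (2) in the Euclidean norm. The method of [13] (see Table 1 there) reaches weak gap $\widetilde O(L_\nu R^{1+\nu}N^{-(1+\nu)})$ after $N$ calls, where $\widetilde O$ hides polylogarithmic factors. Corollary 2 gives the same rate for the strong gap.

## 5 Solving Variational Inequalities on Unbounded Sets

We now allow $Q$ to be unbounded and estimate the residual. The oracle and the prox-mappings are exact in this section. We are given $c_0\in Q$ and $R>0$ such that $\|c_0-x_*\|\le R$ for some solution $x_*$ of (1). Similarly to [20, Section 5], we are also given a prox-function $d$ of size $\Omega/2$ on the unit ball of $E$. In the Euclidean case one can take $\Omega=1$.

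The method halves a ball and leaves $Q$ unchanged. It needs prox-mappings on intersections of $Q$ with balls.

**Algorithm 3** (halving method for the residual).

*Input:* $c_0$, $R$, $d$, $\Omega$, and an integer $m\ge1$.

For $k=0,\dots,m-1$:

1. Set $R_k=2^{1-k}R$ and $B_k=\{x:\|x-c_k\|\le R_k\}$.
2. Run Algorithm 1 on $Q\cap B_k$ with the prox-function $R_k^2d((x-c_k)/R_k)$, size $\Omega R_k^2/2$, and $T_k=\lceil m^2/(k+1)^2\rceil$ iterations.
3. Set $y_k=\bar w$ and $c_{k+1}=\frac12(c_k+y_k)$.

*Output:* the point $\widehat x=w_0$ of the last run.

**Theorem 2.** *Suppose that (2) holds for some $\nu\in(0,1]$. Then Algorithm 3 makes at most $4m^2$ oracle calls, and*
$$\mathrm{Res}(\widehat x)\le\frac{352}{\nu^2}L_\nu R^\nu\Big(\frac\Omega{m^2}\Big)^{\frac{1+\nu}2}.$$

*Proof.* The calls are counted as in Theorem 1. Put $K=m-1$, $D=2\Omega R^2$ and $H=11L_\nu D^{(1+\nu)/2}$. The prox-function of stage $k$ has size $4^{-k}D$. We have $B_{k+1}=\frac12(y_k+B_k)$, and every $c_k$ lies in $Q$ by convexity.

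Let $z$ be the point $z_0$ of the last run. Then $\widehat x$ minimizes $\langle g(z),\cdot\rangle$ over $Q\cap B_K$. Since $c_K\in Q\cap\operatorname{int}B_K$, the normal cone of this intersection is the sum of the two normal cones. Hence there is $\zeta\in N_Q(\widehat x)$ such that
$$\langle g(z)+\zeta,\widehat x-u\rangle\le0\qquad\forall u\in B_K.$$

Put $\xi=g(\widehat x)+\zeta$. By (2) and by (4) applied to $B_K$, every $u\in B_K$ satisfies
$$2^K\langle\xi,\widehat x-u\rangle\le2^KL_\nu(2R_K)^{1+\nu}\le H2^{-K\nu}.$$
For $k<K$ we have $y_k\in Q$ and $\widehat x\in Q\cap B_k$. Thus $\langle\zeta,y_k-\widehat x\rangle\le0$, and Lemma 1 with (9) gives
$$2^k\langle\xi,y_k-\widehat x\rangle\le2^k\mathrm{Gap}_{Q\cap B_k}(y_k)\le H2^{-k\nu}T_k^{-\frac{1+\nu}2}.$$
We pair $\xi$ with the identity (10) for the balls $B_k$. By (15) and $T_K=1$,
$$\max_{u\in B_0}\langle\xi,\widehat x-u\rangle\le\frac{16H}{\nu^2m^{1+\nu}}.$$

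Monotonicity, (1) and $\zeta\in N_Q(\widehat x)$ imply $\langle\xi,\widehat x-x_*\rangle\ge0$. The ball of radius $R$ around $x_*$ lies in $B_0$, so the left-hand side is at least $R\|\xi\|_*$. Dividing by $R$ and using $2^{(1+\nu)/2}\le2$ completes the proof. $\square$

*Remark 2.* If $g$ is $\mu$-strongly monotone, then $\mu\|\widehat x-x_*\|\le\mathrm{Res}(\widehat x)$. So Algorithm 3 halves the distance bound $R$ in $O\big(1+\Omega(L_\nu R^{\nu-1}/(\nu^2\mu))^{2/(1+\nu)}\big)$ calls. For fixed $\nu\in(0,1)$, the second term grows geometrically over successive restarts. With $\mu$, $\nu$ and $L_\nu$ known, we thus reach $\|x-x_*\|^2\le\varepsilon$ in
$$O\Big(\Omega(L_\nu/\mu)^{\frac2{1+\nu}}\varepsilon^{-\frac{1-\nu}{1+\nu}}+1+\log_2^+(R^2/\varepsilon)\Big)$$
calls. The logarithm is additive here, whereas it is a factor in [20, Corollary 3].

## 6 Lower Complexity Bounds

A *deterministic method with $N$ calls* chooses points $x_1,\dots,x_N\in E$ and an output $\widehat x\in Q$, each as a function of the exact values of $g$ seen earlier. It may know $Q$, $\nu$ and $L_\nu$. We bound the weak gap from below. By (3), this also gives lower bounds for the strong gap and the residual.

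We follow the resisting oracle scheme of [15, 8], in which the hard instance is a maximum of linear forms or a smoothing of it. A gradient field cannot give the required exponent for $\nu>0$, since minimization can be accelerated. We replace the gradient of the smoothed maximum by the following monotone map, which resolves ties in favor of earlier coordinates. Let $\Sigma_J$ be the standard simplex in $\mathbb R^J$, with vertices $\mathbf e_1,\dots,\mathbf e_J$.

**Lemma 3.** *Let $J\ge2$ and $s\in\{1,2\}$. Put $\sigma_2=1$ and $\sigma_1=1/(15\ln^2(J+1))$. There are maps $U:\mathbb R^J\to\Sigma_J$ and $U^t:\mathbb R^t\to\Sigma_t$, $t=1,\dots,J$, with the following properties.*

*(a) For all $y,y'$, we have $\langle U(y)-U(y'),y-y'\rangle\ge\sigma_s\|U(y)-U(y')\|_s^2$.*

*(b) If $y_j\le y_t$ for all $j>t$, then $U(y)=(U^t(y_1,\dots,y_t),0,\dots,0)$.*

*(c) If $y_J\ge y_j+3$ for all $j<J$, then $U(y)=\mathbf e_J$.*

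We construct these maps in Appendix A.

**Theorem 3.** *Let $J>N\ge1$, $s\in\{1,2\}$ and $\rho>0$. Let $a_1,\dots,a_J\in E^*$ satisfy $\|\sum_j\lambda_ja_j\|_*\le\|\lambda\|_s$ for all $\lambda\in\mathbb R^J$. Suppose that the image of $Q$ under $x\mapsto(\langle a_j,x\rangle)_{j=1}^J$ contains $[-\rho,\rho]^J$. Then, for all $\nu\in[0,1]$, $L_\nu>0$ and every deterministic method with $N$ calls, there is a continuous monotone operator $g$ satisfying (2) on $E$ such that*
$$\mathrm{Gap}_Q(\widehat x)\ge\frac1{12}\sigma_s^\nu L_\nu\rho^{1+\nu}.$$

*Proof.* Put $\tau=\rho/6$ and $G=2^{\nu-1}L_\nu(\sigma_s\tau)^\nu$. Set $x_t=\widehat x$ for $N<t\le J$.

For $t=1,\dots,J$, once $x_t$ is known, choose an unused index $j$ with the largest $|\langle a_j,x_t\rangle|$. Let $b_t=\pm a_j$, with the sign chosen so that $\langle b_t,x_t\rangle\ge0$. Define $y_t(x)=\langle b_t,x\rangle/\tau$. If $t\le N$, answer the query with
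$$G\sum_{i=1}^tU_i^t\big(y_1(x_t),\dots,y_t(x_t)\big)\,b_i .$$
After all $J$ steps, define
$$g(x)=G\sum_{i=1}^JU_i(y(x))\,b_i .$$
By construction, $y_j(x_t)\le y_t(x_t)$ for $j>t$. So Lemma 3(b) shows that all the answers were values of $g$.

Let $x,x'\in E$ and $\lambda=U(y(x))-U(y(x'))$. The $b_i$ are a signed permutation of the $a_j$, so
$$\|g(x)-g(x')\|_*\le G\|\lambda\|_s\le2G.$$
By Lemma 3(a),
$$\langle g(x)-g(x'),x-x'\rangle=G\tau\langle\lambda,y(x)-y(x')\rangle\ge G\tau\sigma_s\|\lambda\|_s^2\ge\frac{\tau\sigma_s}G\|g(x)-g(x')\|_*^2 .$$
Hence $g$ is monotone, and
$$\|g(x)-g(x')\|_*\le G\min\Big\{2,\frac{\|x-x'\|}{\sigma_s\tau}\Big\}\le L_\nu\|x-x'\|^\nu .$$

By assumption, there is $u\in Q$ with $\langle b_i,u\rangle=-\rho$ for $i<J$ and $\langle b_J,u\rangle=-\rho/2$. Lemma 3(c) gives $g(u)=Gb_J$. Since $x_J=\widehat x$, we have $\langle b_J,\widehat x\rangle\ge0$. Therefore
$$\mathrm{Gap}_Q(\widehat x)\ge G\langle b_J,\widehat x-u\rangle\ge\frac{G\rho}2=\frac{\sigma_s^\nu L_\nu\rho^{1+\nu}}{4\cdot3^\nu}.\qquad\square$$

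**Corollary 3.** *Let $E=\mathbb R^n$ and $\nu\in[0,1]$. The worst-case weak gap of every deterministic method with $N\ge1$ calls is bounded below as follows.*

*(i) For the Euclidean norm, the Euclidean ball of radius $R$, and $n\ge N+1$, it is at least*
$$\frac{L_\nu R^{1+\nu}}{12\,(N+1)^{(1+\nu)/2}}.$$

*(ii) Let $1\le p\le r\le\infty$ and $\beta=\frac1p-\max\{\frac1r-\frac12,0\}$. For the norm $\|\cdot\|_r$, the set $Q=\{x:\|x\|_p\le R\}$, and $n\ge2N$, it is at least*
$$\frac{L_\nu R^{1+\nu}}{180\,(2N)^{(1+\nu)\beta}\ln^{2\nu}(2N+1)}.$$

*(iii) For the norm $\|\cdot\|_1$, the set $Q=\Sigma_n$, and $n\ge4N$, the bound in (ii) holds with $R=1$ and $\beta=1/2$.*

*Proof.* (i) Apply Theorem 3 with $J=N+1$, $s=2$, coordinate functionals $a_j$, and $\rho=R/\sqrt J$.

(ii) Let $J$ be a power of two with $N<J\le2N$. Take $s=1$ and $\rho=RJ^{-\beta}$. If $r\ge2$, use coordinate functionals again.

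If $r<2$, let $W$ be a $J\times J$ Hadamard matrix, with rows $W_j$. Put $a_j=J^{1/r-1}W_j$, padded with zeros, so that $\|a_j\|_*=1$. For $y\in[-\rho,\rho]^J$, the point $x=J^{-1/r}W^\top y$ satisfies $\langle a_j,x\rangle=y_j$ and
$$\|x\|_p\le J^{1/p-1/2}\|x\|_2\le J^{1/p-1/2}J^{1-1/r}\rho=R.$$
Thus Theorem 3 applies in both cases.

(iii) The map $(x',x'')\mapsto x'-x''$ sends $\Sigma_{2J}$ onto the unit $\ell_1$-ball of $\mathbb R^J$. Take $a_j=(W_j,-W_j,0)$ and use the calculation in (ii) with $p=r=1$. $\square$

On the Euclidean ball one can take $D=R^2/2$. Part (i) therefore shows that Corollary 1 with exact data and Theorem 2 are optimal up to a factor depending only on $\nu$. It also shows that (5) is optimal for the intermediate exponents. Part (ii) with $(p,r)=(1,2)$ matches, up to logarithms, the rate stated after Corollary 2.

On the simplex, the entropy gives $D=\ln n$. For $\nu=1$ and $n\ge4N$, the optimal worst-case value of either gap thus lies between constant multiples of
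$$\frac{L_1}{N\ln^2(2N+1)}\qquad\text{and}\qquad\frac{L_1\ln n}N .$$
The lower bound also holds on a product of two simplices, by letting the $a_j$ act on one factor. So the $\widetilde O(\varepsilon^{-2/3})$ deterministic complexity of matrix games [10] does not extend to general Lipschitz monotone operators.

## 7 Conclusions

We have strengthened the universal complexity theorem of [20] from weak to strong solutions. In any proximal setup on a compact set, the halving method makes the strong gap at most $\varepsilon$ in
$$O\Big(1+\inf_{\nu\in(0,1]}\Big(\frac{L_\nu}{\nu^2\varepsilon}\Big)^{\frac2{1+\nu}}D\Big)$$
exact oracle calls. A variant attains the same exponent for the residual on unbounded sets. For deterministic methods in high dimension, this exponent is optimal on Euclidean balls and on the simplex, even for the weak gap.

Several questions remain open. We have not determined the best dependence on $\nu$ as $\nu\to0$, or whether the logarithm multiplying $\eta$ in (13) is necessary. Our lower bounds do not cover randomized methods or the subclass of saddle point operators, and the non-Euclidean ones leave a logarithmic gap.

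## Appendix A

*Proof of Lemma 3.* Put $\ell=\ln(J+1)>1$. Let $q=2$ if $s=2$, and $q=1+1/\ell$ if $s=1$. Put $\alpha=(2-q)/q\in[0,1)$. For $u\in\mathbb R_+^J$, define
$$Z_j(u)=J^{-q}+\sum_{i=j}^Ju_i^q,\qquad j=1,\dots,J+1,$$
$$F_j(u)=u_j^{q-1}Z_j(u)^\alpha+\sum_{i<j}u_i-\sum_{i>j}u_i+\frac jJ,\qquad j=1,\dots,J.$$

We first show that
$$\langle F(u)-F(u'),u-u'\rangle\ge\sigma_s\|u-u'\|_s^2\qquad\forall u,u'\in\Sigma_J. \tag{17}$$
Let $u\in\Sigma_J$ have positive coordinates, and let $h\in\mathbb R^J$. Put
$$\pi_j=\frac{u_j^q}{Z_j},\qquad \omega_j=Z_j^{\alpha-1},\qquad \chi_j=\sum_{i=j}^Ju_i^{q-1}h_i,\qquad\chi_{J+1}=0.$$
The two sums in the definition of $F$ form a skew-symmetric linear map, which does not contribute to the quadratic form of the Jacobian. Differentiating the first term and using $q\alpha=2-q$, we obtain
$$\langle F'(u)h,h\rangle=(q-1)\sum_{j=1}^J\pi_j^{-\alpha}h_j^2+\alpha q\sum_{j=1}^J\omega_j\chi_j(\chi_j-\chi_{j+1}).$$

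The numbers $Z_j$ decrease with $j$ and $\alpha<1$, so the numbers $\omega_j$ increase. Hence the second sum is nonnegative:
$$2\sum_{j=1}^J\omega_j\chi_j(\chi_j-\chi_{j+1})\ge\sum_{j=1}^J\omega_j(\chi_j^2-\chi_{j+1}^2)=\omega_1\chi_1^2+\sum_{j=2}^J(\omega_j-\omega_{j-1})\chi_j^2\ge0.$$

If $s=2$, the first term equals $\|h\|_2^2$. Suppose that $s=1$. We have $\pi_j=1-Z_{j+1}/Z_j\le\ln(Z_j/Z_{j+1})$, and therefore
$$\sum_j\pi_j\le\ln\frac{Z_1}{Z_{J+1}}\le\ln(1+J^q)\le2\ell.$$
Hölder's inequality gives
$$\sum_j|h_j|^q=\sum_j\big(\pi_j^{-\alpha}h_j^2\big)^{q/2}\pi_j^{(2-q)/2}\le\Big(\sum_j\pi_j^{-\alpha}h_j^2\Big)^{q/2}(2\ell)^{(2-q)/2}.$$
Also, $\|h\|_1\le J^{1/(\ell+1)}\|h\|_q\le e\|h\|_q$. Thus
$$\langle F'(u)h,h\rangle\ge\frac{\|h\|_q^2}{\ell(2\ell)^\alpha}\ge\frac{\|h\|_1^2}{2e^2\ell^2}\ge\sigma_1\|h\|_1^2.$$
In both cases, integration along a segment proves (17) for points with positive coordinates. Continuity of $F$ extends it to all of $\Sigma_J$.

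We identify $\Sigma_t$ with the face of $\Sigma_J$ spanned by $\mathbf e_1,\dots,\mathbf e_t$. For $y\in\mathbb R^J$, consider the VI
$$u\in\Sigma_t,\qquad\langle F(u)-y,v-u\rangle\ge0\quad\forall v\in\Sigma_t. \tag{18}$$
A VI with a continuous operator on a nonempty compact convex set has a solution [7], and by (17) the solution of (18) is unique. It depends only on $y_1,\dots,y_t$. We call it $U^t(y_1,\dots,y_t)$ and set $U=U^J$.

To prove (a), write (18) with $t=J$ for $y$ with $v=U(y')$, and for $y'$ with $v=U(y)$. Add the two inequalities and apply (17).

For the other two properties, note that every $u\in\Sigma_t$ satisfies
$$u_t^{q-1}Z_t^\alpha\le Z_t^{1/q}=(J^{-q}+u_t^q)^{1/q}\le u_t+\frac1J .$$
Since $\sum_{i<t}u_i=1-u_t$, it follows that
$$F_t(u)\le1+\frac{t+1}J,\qquad\text{while}\qquad F_j(u)=1+\frac jJ\quad\text{for }j>t. \tag{19}$$

To prove (b), let $u=U^t(y_1,\dots,y_t)$ and $j>t$. By (19), the assumption $y_j\le y_t$, and (18) with $v=\mathbf e_t$,
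$$F_j(u)-y_j\ge F_t(u)-y_t\ge\langle F(u)-y,u\rangle .$$
So the inequality in (18) holds at every vertex of $\Sigma_J$, and hence on all of $\Sigma_J$. By uniqueness, $U(y)=u$.

To prove (c), observe that $F_J(\mathbf e_J)\le2+1/J$ by (19), while $F_j(\mathbf e_J)=-1+j/J\ge-1+1/J$ for $j<J$. If $y_J\ge y_j+3$ for all $j<J$, then
$$F_j(\mathbf e_J)-y_j\ge F_J(\mathbf e_J)-y_J\qquad\forall j.$$
Thus $\mathbf e_J$ solves (18) with $t=J$. $\square$
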